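\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{open}{Open problem}
\newtheorem*{theorem*}{Theorem}

\title{No barrier at the critical point of the three-dimensional half-orthant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in the critical half-orthant model on $\Z^3$ every site can be reached from every other site. Thus there is no barrier surface at the critical point, and the phase transition is continuous. This confirms a conjecture of Holmes and Salisbury for this model in three dimensions. The same argument shows that critical Lipschitz percolation on $\Z^3$ has no open Lipschitz surface. The main step is to prove that the critical roughness exponent is strictly positive.
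\end{abstract}

\section{Introduction}
Let $d\ge2$, let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and call each site \emph{full} with probability $1-p$, independently. Draw an arrow from every site $x$ to each $x+e_i$. If $x$ is full, also draw an arrow to each $x-e_i$. This random directed graph is the \emph{half-orthant model} of Holmes and Salisbury \cite{HS}. When $p$ is large, the set of sites accessible from the origin $o$ is bounded by a \emph{barrier}, an infinite surface of sites that are not full. When $p$ is small there are no barriers. This paper establishes two facts about the critical point between these regimes, for $d=3$.
\begin{itemize}
\item At the critical point there is no barrier.
\item At the critical point, paths confined to a cylinder of radius $r$ can travel against the preferred direction for a distance that is a positive power of $r$.
\end{itemize}
The first will be deduced from the second.

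\subsection{Models and main results}
Write $x\to y$ if $y$ can be reached from $x$ by following arrows. Let $\mc{C}_x=\{y:x\to y\}$, $\mc{B}_x=\{y:y\to x\}$ and $\mc{M}_x=\mc{C}_x\cap\mc{B}_x$, and let $L_x=\inf\{k\in\Z:x+ke_1\in\mc{C}_o\}$.

\begin{example}\label{exa:orthant}
Deleting the arrows $x\to x+e_i$ at full sites gives the \emph{orthant model} of \cite{DRE,HS}. Its clusters are not monotone in $p$.
\end{example}

We use the following facts. Parts (a) and (b) are \cite[Theorem 2]{HS} and a step in its proof, and (c) is contained in \cite[Theorem 1]{HS}.

\begin{theorem*}[Holmes and Salisbury]
Consider the half-orthant model with $d\ge 2$ and $p\in(0,1)$.
\begin{itemize}
\item[(a)] There is $p_c\in(0,1)$ such that, almost surely, $\mc{C}_o=\Z^d$ if $p<p_c$, and all $L_x$ are finite if $p>p_c$.
\item[(b)] The event $\{\mc{C}_o=\Z^d\}$ has probability $0$ or $1$.
\item[(c)] Almost surely, the $L_x$ agree with those of the orthant model built from the same sites.
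\end{itemize}
\end{theorem*}

It is conjectured in \cite{HS} that $\mc{C}_o=\Z^d$ and $\mc{B}_o=\Z^d$ also when $p=p_c$. Our main result proves both statements for the half-orthant model in three dimensions.

\begin{theorem}\label{thm:main}
For the half-orthant model with $d=3$ and $p=p_c$,
\[\mc{C}_o=\mc{B}_o=\mc{M}_o=\Z^3\quad\text{almost surely.}\]
\end{theorem}

The probability of $\{o\to y\}$ is a supremum of polynomials in $p$, so it is lower semicontinuous. With (c) above, this gives the following.

\begin{corollary}
Let $d=3$. For the orthant and half-orthant models, $L_x=-\infty$ for all $x$ almost surely at $p=p_c$, and $\P_p(L_o\ge-n)\to0$ as $p\downarrow p_c$, for every $n$.
\end{corollary}

When $d=2$, barriers are paths in an oriented percolation model \cite{DRE,DRE2}, and the question is the classical one of extinction at criticality \cite{BG}. For $d\ge3$, earlier work concerns the shape of $\mc{C}_o$ for large $p$ \cite{Shape}, a sharp threshold for confinement to a cone \cite{Beek}, and the dependence of $p_c$ on $d$ \cite{Terr}. None of it decides what happens at $p_c$. The difficulty is that barriers are now surfaces. Two paths can be joined by changing the environment near one point, but two surfaces must be joined along a whole curve. The recently announced proofs that ordinary critical percolation has no infinite cluster (see e.g.\ \cite{OAI}) concern paths, and we do not use them.

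Our second result is quantitative. For $x\in\Z^3$ define the \emph{height} $h(x)=-x\cdot\one$, where $\one=(1,1,1)$. Steps down are always available, and steps up require a full site. Let $\bar x$ be the orthogonal projection of $x$ to the plane $\{h=0\}$, and let $B_r(z)$ be the closed disc in that plane with radius $r$ and centre $z$. Put $B_r=B_r(0)$. A \emph{path} always means a finite path that follows arrows. It lies \emph{over} $D$ if all its sites project into $D$. At $p=p_c$, set
\[
g(r)=\min\Big\{u\in\{3,6,9,\dots\}:\ \P(\text{some path over $B_r$ goes from height $0$ to height $u$})\le\tfrac12\Big\}.
\]
Since $0<p_c<1$, this function is finite and increases to infinity.

\begin{theorem}\label{thm:rough}
There is $\zeta>0$ such that $g(r)\ge r^{\zeta}$ for all large $r$.
\end{theorem}

The growth exponent of $g$ is a version of the roughness exponent studied numerically for pinned interfaces \cite{Bul,TL}. Our argument also applies to the following model of that kind.

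\begin{example}\label{exa:lip}
In \emph{Lipschitz percolation} \cite{Lip,GH}, sites of $\Z^2\times\Z$ are independently open with probability $p$. An \emph{open Lipschitz surface} is a function $F:\Z^2\to\Z$ such that every $(z,F(z))$ is open and $|F(z)-F(z')|\le1$ for neighbours $z,z'$. Let $p_{\rm L}$ be the infimum of those $p$ for which there is almost surely such a surface with $F\ge1$. By \cite{Lip}, $0<p_{\rm L}<1$.
\end{example}

\begin{theorem}\label{thm:lip}
At $p=p_{\rm L}$ there is almost surely no open Lipschitz surface in $\Z^3$.
\end{theorem}

Here is the idea behind Theorem \ref{thm:rough}. If $g$ grows slowly, then there are $m$ and a large $N$ such that $g$ is of order $m$ over a long range of scales, whose ratios are exponential in $N$. We use planarity to show that, in this range, paths can be cut and rejoined while losing only a small multiple of $m$ in height. We then build a local configuration that raises a passing path by $m/2$ and has probability $e^{-\psi N}$. A path that is $e^{\psi N/2}$ times longer offers $e^{\psi N/2}$ places to insert this configuration, and the resulting events are essentially disjoint. This produces a configuration of the same kind with a smaller $\psi$. Iterating, we make large gains in height too likely for the definition of $g$.

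Several ingredients have precedents. Gaining entropy from the position of an inserted piece goes back to Kesten's pattern theorem \cite{Kes}, and our use of it is influenced by work on directed polymers \cite{JL}. Paths with crossing projections are glued in \cite{DST,NTW} by local surgery, in slabs of bounded thickness. Our slabs have unbounded thickness, so we glue differently. The recursion in Lemma \ref{lem:mix} is in the spirit of \cite{Cha}, and the counting of subpaths in Lemma \ref{lem:hex}(b) resembles an argument in \cite{BR}.

We need both a planar projection and rotational symmetry, so part of the conjecture of \cite{HS} remains.

\begin{open}
Prove Theorem \ref{thm:main} for $d\ge4$, and for all models satisfying Condition 2 of \cite{HS}.
\end{open}

Section \ref{sec:critical} deduces Theorem \ref{thm:main} from Theorem \ref{thm:rough}. Sections \ref{sec:curves} and \ref{sec:lifts} prove Theorem \ref{thm:rough}, and Section \ref{sec:lip} proves Theorem \ref{thm:lip}.

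\section{Critical estimates: Proof of Theorem \ref{thm:main}}\label{sec:critical}
From now on $d=3$ and $p=p_c$. The letters $c,C$ denote positive constants that may change from line to line. A \emph{column} is a set $x+\Z\one$, and a \emph{slab} of thickness $\ell$ is a set $\{t\le h<t+\ell\}$. Distances and diameters refer to projections. We translate only by lattice vectors, rounding when necessary. The resulting bounded errors never matter, and we suppress them.

The model has the following properties.
\begin{itemize}
\item[(p1)] Paths project to walks on the triangular lattice. So two paths whose projections meet visit a common column.
\item[(p2)] If $h(x)-h(y)\ge3|\bar x-\bar y|$ then $y-x$ has nonnegative coordinates. So $x\to y$ in every environment, by a descending path within distance $2$ of the segment $[\bar x,\bar y]$. In particular one can always \emph{drop} down a column.
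\item[(p3)] The law is invariant under cyclic permutation of coordinates, which preserves height and rotates the plane by $2\pi/3$.
\item[(p4)] (Reversal.) If $x_0,\dots,x_n$ is a path, then the environment reflected in $o$ contains a path $y_n,\dots,y_0$ with each $y_t$ adjacent to $-x_t$.
\end{itemize}
For (p4), let $-f_t$ be the last upward step before time $t$ (take $f_t=e_1$ if there is none), and put $y_t=-x_t-f_t$. If the step from $x_t$ is downward then $y_t-y_{t+1}=x_{t+1}-x_t$. If it is upward then $y_{t+1}=-x_t$ is full in the reflected environment, and $y_t-y_{t+1}=-f_t$. Note that reversal preserves the total gain in height.

The existence of a path with given properties is an increasing event in the set of full sites, and has finite witnesses. For such events we use Harris' inequality $\P(A\cap B)\ge\P(A)\P(B)$ and the BK inequality $\P(A\circ B)\le\P(A)\P(B)$, where $\circ$ denotes disjoint occurrence \cite{Gri}. Harris' inequality also holds for increasing functions. Both remain valid given the states of a fixed set of sites.

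Criticality enters only through the next lemma.

\begin{lemma}\label{lem:flat}
There are $c,C$ such that for all $s\ge C$ the following has probability at least $c$. Some path starts over $B_s$, is stopped on first reaching distance $s$ from its start, and has all its heights in $[-Cg(3s),Cg(3s)]$.
\end{lemma}
\begin{proof}
Let $H=2kg(3s)$, with $k$ to be chosen. Tile $\Z^3$ by translates of a block of height $H$ whose base lies in $B_s$ and contains $B_{cs}$. A \emph{jump} is a path stopped when it has first moved a distance $s$ or changed its height by $H$. It \emph{falls} if its height has decreased by $H$. Let $f(p)$ be the probability that some jump from a given block does not fall. This is a polynomial in $p$.

A self-avoiding path from $o$ to $\{h\ge0\}$ consists of some number $n$ of jumps and a remainder. At least $(n-1)/2$ of the jumps do not fall, and they occur disjointly. By the BK inequality, such a path exists with probability at most $C^nf(p)^{(n-1)/2}$, where $C$ is absolute. So there is an absolute $c_0>0$ such that $f(p)<c_0$ makes $\mc{C}_o\cap\{h\ge0\}$ almost surely finite. Hence $f(p)\ge c_0$ for $p<p_c$, and by continuity $f(p_c)\ge c_0$.

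A jump that rises by $H$ crosses one of three fixed slabs of thickness $H/2$ upwards, over $B_{3s}$. Crossings of disjoint slabs are independent, so this has probability at most $3\cdot2^{-k}$. Choose $k$ to make this less than $c_0/2$.
\end{proof}

Say that a slab \emph{mixes} the disc $B_r(z)$ if, for any two columns over this disc, some path in the slab and over $B_{10r}(z)$ leads from the first column to the second. In that case every site over the disc and above the slab reaches every site over the disc and below the slab.

For $r\ge1$ let $\ell(r)$ be the least integer such that any given slab of that thickness mixes any given disc of radius $r$ with probability at least $1/2$. By (p2), $\ell(r)\le Cr$. A slab of thickness $k\ell(r)$ fails to mix the disc with probability at most $2^{-k}$.

\begin{lemma}\label{lem:mix}
There is $N_0$ with the following property. If $N\ge N_0$ and $g(r)\le m(r/R)^{1/N}$ for $1\le r\le R$, then
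\[\ell(r)\le e^{8N^2}m(r/R)^{1/N}\qquad\text{for }1\le r\le R/3.\]
\end{lemma}
\begin{proof}
We claim that if $K$ and $\rho$ exceed suitable constants and $r=K\rho$, then
\begin{equation}\label{eq:rec}
\ell(r)\le C(\log K)^2\ell(\rho)+K^6g(3r).
\end{equation}
Let $s\in[\rho/4,r]$. By Lemma \ref{lem:flat} and the pigeonhole principle, there is a vector $v$ of length $s$ with the following property. For any $z$, with probability at least $cK^{-4}$, a given slab of thickness $Cg(3r)$ contains a path over $B_{2r}(z)$ from $B_{\rho/2}(z)$ to $B_{\rho/2}(z+v)$. By (p3) we can choose $v$ within angle $\pi/3$ of any given direction.

Cover the disc to be mixed by $CK^2$ discs of radius $\rho/2$ centred in it. Let $z,z^*$ be two of the centres. Using $s=|z^*-z|/2$, we can move from $z$ to a point whose distance from $z^*$ is at most $\frac{\sqrt3}{2}|z^*-z|$. After at most $C\log K$ such moves we are within $\rho/2$ of $z^*$.

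Give each move its own slab, of thickness $CK^5g(3r)$. Before and after each move, use a slab of thickness $C\ell(\rho)\log K$ to mix the disc of radius $\rho$ about the current point. Stack these slabs downwards in order. Each fails to do its job with probability at most $K^{-10}$. A union bound over the $CK^4$ pairs $z,z^*$ proves \eqref{eq:rec}.

Take $K=e^{N^2}$. For $r\le CK$ the lemma follows from $\ell(r)\le Cr$ and $g\ge1$. For larger $r$ it follows from \eqref{eq:rec} by induction, since $C(\log K)^2K^{-1/N}\le1/2$ for large $N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}, given Theorem \ref{thm:rough}}]
Fix $N\ge N_0$ with $1/N<\zeta$. Then $g(r)r^{-1/N}\to\infty$, so there are arbitrarily large $R$ for which Lemma \ref{lem:mix} applies with $m=g(R)$. Hence $\ell(R/K)\le m/4$, for a constant $K$ that does not depend on $R$.

With probability more than $1/2$, some path over $B_R$ goes from height $0$ to height $m-3$. So there are two discs of radius $R/K$ such that, with probability at least $cK^{-4}$, such a path starts over the first and ends over the second. Require also that the first disc is mixed just above height $0$, and the second just below height $m-3$. By Harris' inequality and translation, we obtain a deterministic site $x$ with $h(x)\ge m/3$ and $\P(o\to x)\ge c'$, where $c'>0$ does not depend on $R$.

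The three cyclic permutations of $x$ sum to $-h(x)\one$. Thus $\P(o\to-h(x)\one)\ge(c')^3$, again by Harris' inequality. The events $\{o\to-n\one\}$ decrease to $\{\mc{C}_o=\Z^3\}$. Letting $R\to\infty$, we see that this event has positive probability, and hence probability one. By translation invariance, almost surely $\mc{C}_x=\Z^3$ for all $x$. This gives the statements about $\mc{B}_o$ and $\mc{M}_o$.
\end{proof}

\section{Paths along a prescribed curve}\label{sec:curves}
In this section and the next we suppose that Theorem \ref{thm:rough} is false, so that $\liminf_{r\to\infty}\log g(r)/\log r=0$.

For each large integer $N$ choose $t_N$ with $\log g(e^{t_N})\le t_N/N^2$. Then $t_N\ge N^2$. Let $T$ maximise $\log g(e^t)-t/N$ over $[0,t_N]$, and note that $T\le t_N/N$. Put
\[R=e^T,\qquad m=g(R),\qquad R_x=Re^{xN},\qquad m_x=e^{x+1}m\qquad(x\in\R).\]
Since $g$ is unbounded, $m\to\infty$ as $N\to\infty$. For fixed $x$ and large $N$,
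\begin{equation}\label{eq:tangent}
g(r)\le m(r/R)^{1/N}\qquad\text{for }1\le r\le R_x.
\end{equation}

All lengths and events now depend on $N$. We let $N\to\infty$ along a sequence, which we will replace by a subsequence finitely many times. A length has \emph{order} $x$ if it equals $R_xe^{o(N)}$. We call $x$ \emph{admissible} if $R_x\ge e^N$ along the sequence. Every $x\ge1$ is admissible.

An event is \emph{cheap} if its probability is $e^{-o(N)}$. It is \emph{costly} if its probability is eventually at most $e^{-\kappa N}$, for some $\kappa>0$. We use the following rules without comment.
\begin{itemize}
\item An event that is not cheap along any subsequence is costly.
\item Removing a costly event from a cheap one leaves a cheap event.
\item The intersection of boundedly many increasing cheap events is cheap.
\item If a union of $e^{o(N)}$ events is cheap, then a most likely one is cheap.
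\end{itemize}

Let $x$ be admissible and let $D$ be a disc of radius at most $R_{x+1/2}$. Then $B_{R_{x+1}}$ contains $ce^N$ disjoint translates of $D$, and $g(R_{x+1})\le m_x$. By independence, for all $t$ and all integers $k\ge1$,
\begin{equation}\label{eq:tail}
\P(\text{some path over $D$ goes from height $\le t$ to height $\ge t+km_x+3$})\le(Ce^{-N})^k.
\end{equation}
In particular, outside a costly event, any path over $D$ from height $\le t$ to height $\ge t'$ has all its heights in $[t'-2m_x,t+2m_x]$.

We need a way to force projections to meet. Let $\theta_i$, $i\in\Z/6\Z$, be the unit vector at angle $i\pi/3$. The \emph{support numbers} of a plane curve $A$ are $H_i(A)=\max_{z\in A}z\cdot\theta_i$. There is a unique decomposition
\[H_i(A)=s(A)+z(A)\cdot\theta_i+f_i(A),\qquad\text{with }\sum_if_i(A)=0,\quad\sum_if_i(A)\theta_i=0.\]
Call $s(A)$ the \emph{size}, $z(A)$ the \emph{centre}, and $\max_i|f_i(A)|$ the \emph{defect} of $A$. The size lies between a quarter and a half of the diameter. We apply these terms to paths through their projections.

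\begin{lemma}\label{lem:hex}
There is $c>0$ such that the following hold for all $\delta\ge1$.
\begin{itemize}
\item[(a)] Let $A$ have defect greater than $\delta$, and let $A^*$ be its rotation by $\pm\pi/3$ about its centre. Then two curves whose support numbers are within $c\delta$ of those of $A$ and $A^*$ respectively must meet.
\item[(b)] If a path has size $s\ge6\delta$ and all its subpaths have defect at most $\delta$, then it is the concatenation of two paths of size at least $s-6\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\phi_i=H_i(A)-H_i(A^*)=f_i(A)-f_{i\mp1}(A)$. Then $\max_i|\phi_i|\ge\delta/3$, and $\phi$ is orthogonal to every affine function of $\theta_i$. Any nonzero vector with this orthogonality has four entries of strictly alternating signs, in cyclic order. Otherwise a line would separate the $\theta_i$ with positive entries from those with negative entries, and its equation would give an affine function violating orthogonality. By compactness the four entries can be taken larger than $2c\delta$ in absolute value.

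In these four directions, the extreme points of the union of the two curves belong alternately to one curve and to the other. They lie in cyclic order on the boundary of the convex hull of the union. So the curves meet.

(b) Write the path $A$ as $A'$ followed by $A''$, with $s-4\delta\le s(A')\le s-3\delta$. Each width $H_i+H_{i+3}$ is strictly smaller for $A'$ than for $A$. So for each $i\in\{0,2,4\}$ we have $H_j(A'')=H_j(A)$ for $j=i$ or $j=i+3$. Hence there are signs $\sigma_i$ with
\[\big|\sigma_i\,(s-s(A''))-(z(A'')-z(A))\cdot\theta_i\big|\le2\delta.\]
Sum over $i$. Since $\theta_0+\theta_2+\theta_4=0$ and $\sigma_0+\sigma_2+\sigma_4$ is odd, we get $s-s(A'')\le6\delta$.
\end{proof}

A path \emph{follows} a plane curve \emph{within} $r$ if its projection and the curve can be parametrised so as to stay within distance $r$ of each other. The point of the next result is that $C_1$ does not depend on the curve.

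\begin{proposition}\label{prop:follow}
There is a constant $C_1\ge2$ with the following property. Let $x$ be admissible and let $w$ be a fixed polygonal curve. Then along a subsequence there is a length $r$ of order $x$ for which the following event is cheap: some path follows $rw$ within $r$, from height $\le0$ to height $\ge-C_1m_x$.
\end{proposition}
\begin{proof}
Consider the event that some path over $B_{a''}$, with endpoints at least $a'$ apart, goes from height $\le0$ to height $\ge bm_x$. Let $b^*$ be the supremum of those $b$ for which this is cheap along some subsequence, for some $a',a''$ of order $x$. By Lemma \ref{lem:flat} and \eqref{eq:tail}, $-C\le b^*\le2$.

Let $n$ be a large integer depending only on $w$, and let $\eps=1/n$. Pass to a subsequence along which the event with $b=b^*-\eps$ is cheap. We may take the path to be self-avoiding, with heights in $[-Cm_x,Cm_x]$. By pigeonholing and translating, we may also take it to lie over $B_{3a}$ and to have diameter in $[a,2a]$, for some $a$ of order $x$.

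Such a path has a site $y$ from which it later reaches distance $a$. For $j=1,\dots,9$, take the first site after $y$ at distance at least $ja/10$ from $y$. Choose two of these nine sites that are at least $a/25$ from both endpoints. From each, follow the path until it has moved a distance $a/100$. Call these two subpaths the \emph{windows}. Put $\delta=aN^{-5}$. Along a further subsequence, one of the following two cases is cheap.

\medskip\noindent\emph{Case 1: each window has a subpath with defect greater than $\delta$.}
Call these subpaths the \emph{early} and \emph{late} pieces, in their order along the path. Their centres are at least $a/40$ from each other and from the endpoints of the path. We can prescribe their support numbers, and the projections of the endpoints, to within $\delta/N$. There are only polynomially many choices, so we obtain a cheap increasing event $\mc{A}_1$.

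Define $\mc{A}_{j+1}$ from $\mc{A}_j$ as follows. Apply reversal, then a rotation from (p3), and then a translation. We can arrange that the net effect on the plane is the rotation by $\pm\pi/3$, with either sign, about the prescribed centre of the late piece. This piece now becomes the early one. Choose the vertical translation so that both height requirements are lower by $3\eps m_x$ in $\mc{A}_{j+1}$ than in $\mc{A}_j$.

The event $\mc{A}_1\cap\dots\cap\mc{A}_n$ is cheap. Let $\pi_1,\dots,\pi_n$ be paths that realise it. By Lemma \ref{lem:hex}(a), the late piece of $\pi_j$ and the early piece of $\pi_{j+1}$ visit a common column.

Suppose that $\pi_{j+1}$ is the higher one there. Dropping to $\pi_j$ gives a path from the start of $\pi_{j+1}$ to the end of $\pi_j$. Its endpoints are at least $ca$ apart, since they are approximately related by the rotation above. It goes from below a fixed level $t$ to above $t+(b^*+2\eps)m_x$. By the definition of $b^*$, this is costly.

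Outside these costly events we can therefore drop from the late piece of each $\pi_j$ to the early piece of $\pi_{j+1}$. This gives a path from height $\le0$ to height $\ge(b^*-4)m_x$. It follows, within $Ca$, the polygon joining the successive centres. The steps of this polygon are taken from three vectors $v_0,v_1,v_2$ with sum zero and equal length, comparable to $a$. By choosing the signs, we can obtain any sequence of steps in which consecutive steps differ. (The first step is arbitrary by (p3).)

\medskip\noindent\emph{Case 2: in one window, all subpaths have defect at most $\delta$.}
Repeated use of Lemma \ref{lem:hex}(b) divides this window into $2^{cN^5}$ pieces of diameter at least $a/400$. Now cut the whole path afresh, each time it reaches distance $a/1000$ from the previous cut. This gives at least $2^{cN^5-2}$ segments. Their height increments are each at most $Cm_x$, and sum to at least $-Cm_x$. So a proportion at least $c\eps$ of the increments are at least $-\eps m_x$.

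Let $\rho=\max(ae^{-N^4},100)$. Then $\ell(\rho)=o(m)$, by \eqref{eq:tangent} and Lemma \ref{lem:mix}. The \emph{type} of a segment with increment at least $-\eps m_x$ records the projections of its endpoints to within $\rho/2$, and an integer $i$ such that it goes from height $\le i\eps m_x$ to height $\ge(i-2)\eps m_x$. There are at most $e^{5N^4}$ types, so some type occurs disjointly at least $e^{N^4}$ times.

If every type had probability less than $1/2$ of occurring, the BK inequality would make this costly. So some type has probability at least $1/2$. Take $n$ rotated and translated copies of it, and join them by mixing slabs of thickness $\ell(\rho)$. With probability at least $4^{-n}$ we get a path from height $\le0$ to height $\ge-3m_x$. It follows, within $Ca$, a polygon of the kind described in Case 1.

\medskip
It remains to choose the polygon. The blocks of steps
\[(v_0,v_1,v_0,v_2),\qquad(v_1,v_0,v_1,v_2),\qquad(v_0,v_2,v_1,v_2)\]
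have sums $v_0,v_1,v_2$, and can be concatenated in any order. Let $r=C'a$ with $C'$ a large absolute constant. Then we can follow $rw$ within $r/2$, using a number of steps bounded in terms of $w$ alone. Take $n$ to be this bound.
\end{proof}

\section{Junctions and lifts: Proof of Theorem \ref{thm:rough}}\label{sec:lifts}
Fix Cartesian coordinates in the plane. A polygonal curve $w$ is \emph{marked} if it has a distinguished corner, at which it runs straight from $(-1,0)$ to $(0,0)$ and then straight to $(0,1)$.

Given such a $w$, cut $100w$ at this corner. Let $\beta$ be the first part, prolonged to $(100,0)$. Let $\eta$ be the second part, preceded by the segment from $(0,-100)$. Thus the last stretch of $\beta$ crosses the first stretch of $\eta$. Choose $\Lambda\ge1000$ so that both curves lie in $B_{\Lambda-10}$, and let $v=(100\Lambda,0)$. The \emph{link} is the polygonal curve with vertices
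\begin{gather*}
(100,0),\quad(50\Lambda+100,0),\quad(50\Lambda+100,100),\\
(50\Lambda,100),\quad(50\Lambda,-100),\quad(100\Lambda,-100).
\end{gather*}
It crosses itself, making a loop around $z_0=(50\Lambda+50,50)$. Let $w^+$ consist of $\beta$, then the link, then $\eta+v$.

Given a length $r$ of order $x$ and a constant $b$, we name three kinds of path.
\begin{itemize}
\item A \emph{$t$-entrance} follows $r\beta$ within $2r$ and starts at height $\le t$.
\item A \emph{$t$-exit} follows $r\eta$ within $2r$ and ends at height $\ge t+bm$.
\item A \emph{$t$-rail} follows $rw^+$ within $r$, goes from height $\le t$ to height $\ge t+bm$, and has all its heights within $(C_1+3)m_x$ of $t$.
\end{itemize}
Entrances and exits lie over the disc $J=B_{\Lambda r}$. We use the same words for their horizontal translates, and indicate the translate by naming the disc. So a $t$-rail consists of a $t$-entrance over $J$, a middle part, and a $t$-exit over $J+rv$. The projection of the middle part contains a circuit around $B_{10r}(rz_0)$.

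\begin{definition}[Junction]
The triple $(w,r,b)$ is a \emph{junction} of order $x$ and tolerance $\eps$ if $|b|\le(C_1+1)e^{x+1}$ and, uniformly in $t\in3\Z$:
\begin{itemize}
\item[(j1)] the existence of a $t$-rail is cheap;
\item[(j2)] it is costly that $J$ \emph{fails at level $t$}. By this we mean that there are a $t$-exit and a $(t-\eps m)$-entrance over $J$, such that no path over $J$ leads from the first site of the exit to the last site of the entrance.
\end{itemize}
\end{definition}

Rails will let us cut a path into a part ending with an exit and a part starting with an entrance. Property (j2) will let us join such parts.

\begin{lemma}\label{lem:junction}
For any $x\ge1$ and $\eps\in(0,1)$ there is, along a subsequence, a junction of order $x$ and tolerance $\eps$.
\end{lemma}
\begin{proof}
Let $w_0$ be any marked curve. Let $w_{k+1}$ be $w_k^+$, translated so that it is marked at the first corner of its link. Let $b_k$ be the supremum of those $b$ for which the following is cheap along some subsequence, for some $r$ of order $x$: some path follows a given translate of $rw_k$ within $r$, from height $\le0$ to height $\ge bm$.

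By Proposition \ref{prop:follow} and \eqref{eq:tail}, $|b_k|\le C_1e^{x+1}$ for all $k$. So $b_{k+1}>b_k-\eps/2$ for some $k$. Take $w=w_k$ and $b=b_k-\eps/2$. Since $b<b_{k+1}$, we can choose a subsequence and $r$ for which (j1) holds, using \eqref{eq:tail} to confine the heights.

Now consider a $t$-exit and a $(t-\eps m)$-entrance. The first stretch of the exit and the last stretch of the entrance visit a common column. If the exit is at least as high there, we can drop to the entrance. Otherwise we can follow the entrance to this column, drop, and continue along the exit. That path follows $100rw_k$ within $10r$, from height $\le t-\eps m$ to height $\ge t+bm$. As $b+\eps>b_k$, its existence is costly.
\end{proof}

Write $\mc{F}(D)$ for the $\sigma$-field generated by the states of the sites over $D$.

\begin{definition}[Lift]
Consider a junction and a horizontal vector $z=rv+o(r)$. Let $E$ be the event that some path starts with a $0$-entrance over $J$, ends with a $um$-exit over $J+z$, and stays within distance $2\Lambda r$ of the segment $[0,rv]$. We call $E$ a \emph{lift} with gain $u$ and cost $\psi$ if the increasing event
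\[G=\big\{\P\big(E\mid\mc{F}(J\cup(J+z))\big)\ge e^{-\psi N}\big\}\]
is cheap.
\end{definition}

Thus a lift may be exponentially unlikely, but it does not need an exponentially unlikely environment over its two end discs. This is what makes it compatible with (j2).

We make lifts by operating on the middle part of a rail. Fix a junction and put hats on all its data. Let $\hat J'=\hat J+\hat r\hat v$. A \emph{boundary condition} is a configuration of the sites over $\hat J\cup\hat J'$. It determines the set $S$ of last sites of $0$-entrances over $\hat J$, and the set $S'$ of first sites of $0$-exits over $\hat J'$. Write $\Q$ for the law of the environment given the boundary condition.

Let $Z$ be the strip where the first coordinate is within $\hat r$ of $25\hat\Lambda\hat r$. A \emph{route} is a self-avoiding path from $S$ to $S'$ such that:
\begin{itemize}
\item it stays within $\hat\Lambda\hat r$ of $[0,\hat r\hat v]$, and obeys the height bounds of a $0$-rail;
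\item its first coordinate is at most $30\hat\Lambda\hat r$ until its last visit to $Z$, and at least $20\hat\Lambda\hat r$ from its first visit to $Z$ onwards.
\end{itemize}
Erasing loops from the middle part of a $0$-rail gives a route. Call the boundary condition \emph{good} if $\Q(\text{there is a route})\ge\frac12\P(\text{there is a $0$-rail})$. By (j1), the set of good boundary conditions is cheap.

Let $\tau$ be a lattice vector with $\bar\tau=o(\hat r)$, which does not depend on the boundary condition. Translate the part of the boundary condition over $\hat J'$ by $\tau$, and call the resulting conditional law $\Q^\tau$. This operation on boundary conditions preserves measure. So the junction has a lift with gain $h(\tau)/m$ and cost $\psi$ if, for every good boundary condition,
\begin{equation}\label{eq:goal}
\Q^\tau\big(\text{some path within $2\hat\Lambda\hat r$ of $[0,\hat r\hat v]$ joins $S$ to $S'+\tau$}\big)\ge e^{-\psi N}.
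\end{equation}

A \emph{left event} is one that involves only sites with first coordinate at most $30\hat\Lambda\hat r$. A \emph{right event} involves only sites with first coordinate at least $20\hat\Lambda\hat r$. If $U$ is a left event and $V$ is a right event, then
\begin{equation}\label{eq:shift}
\Q^\tau(U)=\Q(U),\qquad\Q^\tau(V+\tau)=\Q(V).
\end{equation}
The same is true of conditional probabilities given a set of sites over $Z$, provided this set is also translated in the case of $V$. All estimates below are uniform in the good boundary condition.

\begin{lemma}\label{lem:first}
There is an absolute constant $\psi_0$ such that, along a subsequence, any given junction of order $1$ has a lift with gain $1/2$ and cost $\psi_0$.
\end{lemma}
\begin{proof}
Let $W=m/100$ and let $M$ be a large absolute constant. A \emph{climb} is a path over $B_R$ from height $0$ to height $m-3$ that stays between these heights. One exists with probability more than $1/2$.

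Suppose first that $-M$ is admissible along a subsequence. Apply Proposition \ref{prop:follow}, with $x=-M$, to a curve that makes two successive large loops around the origin, each closed by a transversal self-crossing. With \eqref{eq:tail}, and for large $M$, this gives a length $r_0$ of order $-M$ for which the existence of a \emph{coil} is cheap. Here a coil is a path over $B_{Cr_0}$, with heights in $[-W,W]$, whose projection makes two successive circuits around $B_{2r_0}$.

Suppose that one path passes from outside $B_{Cr_0}$ into $B_{2r_0}$ entirely above a coil, and another passes outwards entirely below it. Then we can drop from the first path to the first circuit, and from the second circuit to the second path.

Call a disc \emph{small} if it has radius $R_{-M+1/4}$ and centre in $B_{R_2}$. We can cover the small discs with $e^{2(M+2)N}$ discs of radius $R_{-M+1/2}$, so that each small disc lies inside one of them. Apply \eqref{eq:tail} with $k=\lfloor W/(3m_{-M})\rfloor$, which grows exponentially in $M$. For large $M$, the probability is at most $e^{-N}$ that a path over some small disc rises by $W$ at the heights available to routes and climbs. We discard this event for the discs meeting $Z$ under $\Q$, and for the discs meeting $B_R$ when considering climbs.

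Cut a route at a site over $Z$. By pigeonholing, we may prescribe the projection of that site to within $r_0$, and require its height to lie in a given interval $[t,t+W]$. The left part of the route then makes its final passage through the small disc about this site at heights $\ge t-W$. The right part makes its initial passage at heights $\le t+2W$. Let $U$ and $V$ be the events that such left and right parts exist. By the BK inequality,
\[\Q(U)\Q(V)\ge e^{-2(M+3)N-o(N)}.\]
Similarly, with probability at least $e^{-4(M+3)N}$ there is a climb whose endpoints are prescribed to within $r_0$, whose initial passage has heights $\le W$, and whose final passage has heights $\ge m-3-W$. It must leave the small discs about its endpoints, because it rises by more than $W$.

Translate the climb to start at the position of the cut, at height $t-4W$. Let $\tau$ have height $m/2$ and the prescribed horizontal displacement of the climb. Put a coil with heights in $[t-3W,t-W]$ at the start of the climb. Put one with heights in $[t+m/2+2W,t+m/2+4W]$ at its end. These join the left part to the climb, and the climb to the translated right part. Harris' inequality and \eqref{eq:shift} give \eqref{eq:goal} with $\psi_0=6M+20$.

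If $-M$ is not admissible along any subsequence, then eventually $R<e^{(M+1)N}$. In this case there are at most $Ce^{2(M+3)N}$ columns over $B_{R_2}$. We can then prescribe the columns of the cut and of the ends of the climb exactly, and drop down these columns instead of using coils. The same bound results.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:improve}
Suppose that a junction of order $x$ and tolerance $\eps$ has a lift with gain $u$ and cost $\psi>0$. Then every junction of order $x+\psi/2$ has a lift with gain $u-3\eps$ and cost $2\psi/3$.
\end{lemma}
\begin{proof}
Hats refer to the larger junction, and plain letters to the smaller junction and its lift. Let $K=\hat r/r=e^{\psi N/2+o(N)}$. Let $\tau$ have horizontal part $rv+z$ and height $(u-3\eps)m$. Fix a good boundary condition. We will prove \eqref{eq:goal} with $2\psi/3$ in place of $\psi$.

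Put $q=e^{-\kappa N}$, where $0<\kappa<\psi/40$ is so small that the failure in (j2) has probability at most $q^5$. For a random variable $f\in[0,1]$, let $[f]_q=\sup\{s:\Q(f\ge s)\ge q\}$. Then
\[\Q(f\ge[f]_q)\ge q\ge\Q(f>[f]_q).\]

Let $y$ range over a grid of horizontal lattice vectors, with mesh about $r$, for which $y+rz_0$ lies in the middle half of $Z$ and within $\hat\Lambda\hat r$ of the first axis. There are $O(K^2)$ such $y$. Put $D_y=B_{300\Lambda r}(y)$. Each $D_y$ lies in $Z$ and meets only boundedly many others. Let $A_y$ be the event that some route passes over $B_{10r}(y+rz_0)$, and let
\[a_y=\Q(A_y\mid\mc{F}(D_y)).\]

\medskip\noindent\emph{Step 1: routes pass many typical places.}
Call $y$ \emph{typical} if $a_y\le[a_y]_q$. Consider the event that some disc of radius $Nr$ contains $\sqrt N$ atypical points whose discs $D_y$ are disjoint. Its probability is at most $CK^2(CN^2q)^{\sqrt N}\le e^{-N}$.

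A route crosses $Z$. So there are $cK/N$ disjoint discs of radius $Nr$, each containing $cN$ points $y$ for which $A_y$ occurs. Outside the event above, each of these discs contains a typical such $y$. Since $\Q(A_y,\ y\text{ typical})\le[a_y]_q$, we get
\begin{equation}\label{eq:step1}
\sum_y[a_y]_q\ge\frac{cK}{N}\Big(\Q(\text{there is a route})-e^{-N}\Big)=Ke^{-o(N)}.
\end{equation}

\medskip\noindent\emph{Step 2: cutting.}
Let $t$ range over the multiples of $\eps m$ in $[-Cm,Cm]$. Choose $C$ so large that the rails of the smaller junction lie entirely below all routes for the lowest $t$, and entirely above them for the highest $t$. Let $\mc{R}_y\in\mc{F}(D_y)$ be the event that for each $t$ there is a $t$-rail translated by $y$. It is increasing and cheap.

Let $U_{y,t}$ be the left event that some path from $S$ ends with a $t$-exit over $J+y+rv$. Let $V_{y,t}$ be the right event that some path to $S'$ starts with a $(t+\eps m)$-entrance over $J+y$. In both, the path must stay within $\frac32\hat\Lambda\hat r$ of $[0,\hat r\hat v]$ and respect the relevant bound on the first coordinate. Let $\alpha_{y,t}$ and $\alpha'_{y,t}$ be the conditional probabilities of these events given $\mc{F}(D_y)$.

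Suppose that $\mc{R}_y\cap A_y$ occurs. Take a portion of the route that lies over $D_y$ and runs from $B_{10r}(y+rz_0)$ to distance $200\Lambda r$ from $y$. It shares a column with the middle part of every rail. It is above the lowest rail and below the highest. So for some $t$ we can drop from this portion to the $t$-rail, and from the $(t+\eps m)$-rail to this portion.

Hence $U_{y,t}$ and $V_{y,t}$ both occur. As the route is self-avoiding, their witnesses are disjoint outside $D_y$. The BK inequality, applied given $\mc{F}(D_y)$, shows that
\[a_y\le\sum_t\alpha_{y,t}\alpha'_{y,t}\qquad\text{on }\mc{R}_y.\]
By Harris' inequality, $\mc{R}_y\cap\{a_y\ge[a_y]_q\}$ has probability at least $qe^{-o(N)}$, which is much larger than $q^2$. So it contains a configuration in which $\alpha_{y,t}\le[\alpha_{y,t}]_{q^2}$ and $\alpha'_{y,t}\le[\alpha'_{y,t}]_{q^2}$ for all $t$. We can therefore fix $t=t(y)$ with
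\begin{equation}\label{eq:step2}
[\alpha_{y,t}]_{q^2}\,[\alpha'_{y,t}]_{q^2}\ge c\,[a_y]_q.
\end{equation}

\medskip\noindent\emph{Step 3: inserting the lift.}
Now work under $\Q^\tau$. Let $J_1=J+y+rv$ and $J_2=J_1+z$, and put $\mc{F}_y=\mc{F}(J_1\cup J_2)$. Both discs lie in $D_y\cap(D_y+\bar\tau)$.

Let $E_y$ and $G_y$ be the translates of $E$ and $G$ for which the lift starts with a $(t-\eps m)$-entrance over $J_1$. It then ends with a $t'$-exit over $J_2$, where $t'=t+(u-\eps)m$. The path in $V_{y,t}+\tau$ starts with a $(t'-\eps m)$-entrance over $J_2$.

Let $G'_y$ be the event that $G_y$ occurs, $J_1$ does not fail at level $t$, and $J_2$ does not fail at level $t'$. Take independent uniform random variables $\xi_y$ on $[0,1]$, and set
\begin{align*}
I_y&=E_y\cap G'_y\cap\big\{\xi_y\le e^{-\psi N}/\P(E_y\mid\mc{F}_y)\big\},\\
O_y&=U_{y,t}\cap I_y\cap(V_{y,t}+\tau).
\end{align*}
Then $I_y$ has probability at most $e^{-\psi N}$, and $O_y$ implies the event in \eqref{eq:goal}. Harris' inequality, applied given $\mc{F}_y$, shows that
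\[\Q^\tau(O_y\mid\mc{F}_y)\ge e^{-\psi N}\,\Q^\tau(U_{y,t}\mid\mc{F}_y)\,\Q^\tau(V_{y,t}+\tau\mid\mc{F}_y)\qquad\text{on }G'_y.\]

Let $F=\{\alpha_{y,t}\ge[\alpha_{y,t}]_{q^2}\}$, and let $F'$ be the translate by $\tau$ of the corresponding event for $\alpha'_{y,t}$. These events are increasing and have probability at least $q^2$. By \eqref{eq:shift}, the two conditional probabilities on the right are at least $[\alpha_{y,t}]_{q^2}\P(F\mid\mc{F}_y)$ and $[\alpha'_{y,t}]_{q^2}\P(F'\mid\mc{F}_y)$ respectively. By Harris' inequality and (j2),
\[\E\big[\P(F\mid\mc{F}_y)\,\P(F'\mid\mc{F}_y);\,G'_y\big]\ge q^4\P(G)-2q^5=q^4e^{-o(N)}.\]
With \eqref{eq:step2}, this gives, for large $N$,
\begin{equation}\label{eq:step3}
\Q^\tau(O_y)\ge q^5e^{-\psi N}[a_y]_q.
\end{equation}

\medskip\noindent\emph{Step 4: summing over places.}
The event $I_y$ depends only on $\xi_y$ and the sites over $D_y$. So the $I_y$ split into boundedly many independent families. Their probabilities sum to at most $CK^2e^{-\psi N}=e^{o(N)}$. Hence more than $1/q$ of them occur with probability at most $Ce^{-c/q}$. Since $O_y\subset I_y$, it follows from \eqref{eq:step1} and \eqref{eq:step3} that
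\[\Q^\tau\Big(\bigcup_yO_y\Big)\ge q\Big(\sum_y\Q^\tau(O_y)-CK^2e^{-c/q}\Big)\ge q^6Ke^{-\psi N-o(N)}\ge e^{-2\psi N/3}.\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:rough}}]
Put $\psi_i=(2/3)^i\psi_0$, $x_0=1$ and $x_{i+1}=x_i+\psi_i/2$. All the $x_i$ are at most $X=1+3\psi_0/2$. Choose an integer $k\ge4(C_1+3)e^{X+1}$, then $j$ with $k\psi_j<1$, and then $\eps=1/(12j+4)$.

By Lemma \ref{lem:junction}, along a subsequence there are junctions of orders $x_0,\dots,x_j$, all with tolerance $\eps$. By Lemmas \ref{lem:first} and \ref{lem:improve}, along a further subsequence the last of them has a lift $E$ with cost $\psi_j$ and gain $u=\frac12-3j\eps$. Note that $u-\eps=\frac14$.

For $0\le i<k$, let $E_i$ and $G_i$ be the translates of $E$ and $G$ by $iz$ horizontally and $im/4$ upwards. Condition on the sites over the discs $J+iz$, $0\le i\le k$. Of these discs, $E_i$ involves only $J+iz$ and $J+(i+1)z$.

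It is cheap that all the $G_i$ occur and that, for $0<i<k$, the disc $J+iz$ does not fail at level $im/4+\eps m$. On this event, Harris' inequality shows that all the $E_i$ occur with conditional probability at least $e^{-k\psi_jN}$. The $k$ lifts then join into one path, from height $\le0$ to height at least
\[(k/4+b)m\ge2m_X.\]
This path lies over a disc whose radius has order $x_j\le X$. By \eqref{eq:tail}, $e^{-k\psi_jN-o(N)}\le Ce^{-N}$. This contradicts $k\psi_j<1$.
\end{proof}

\section{Lipschitz surfaces: Proof of Theorem \ref{thm:lip}}\label{sec:lip}
In Example \ref{exa:lip}, call the closed sites full, and put $h(z,n)=n$ and $\overline{(z,n)}=z$. Draw arrows from every site $(z,n)$ to $(z',n-1)$, where $z'$ equals or neighbours $z$. From a full site draw also an arrow to $(z,n+1)$. These are essentially the dual paths of \cite{Lip}. No path leaves the region on or below an open Lipschitz surface.

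Properties (p1)--(p4) hold, with the square lattice in (p1) and rotation by $\pi/2$ in (p3). For (p4), take $y_t=-x_t+e_3$.

To adapt Lemma \ref{lem:hex}, let $\theta_i$, $i\in\Z/8\Z$, be the unit vector at angle $i\pi/4$. Write
\[H_i(A)=s_{i\bmod2}(A)+z(A)\cdot\theta_i+f_i(A),\]
where $f$ is orthogonal to $(-1)^i$ and to all affine functions of $\theta_i$. The size is now $s_0$. The centre and defect are defined as before.

\begin{lemma}\label{lem:oct}
With these definitions, Lemma \ref{lem:hex} holds with $\pi/2$ in place of $\pi/3$ and $21\delta$ in place of $6\delta$.
\end{lemma}
\begin{proof}
For (a), now $\phi_i=f_i-f_{i\mp2}$. Since $f$ has sum zero on each parity class, $\max_i|\phi_i|\ge\delta/2$. The rest of the proof is unchanged.

For (b), write $A$ as $A'$ followed by $A''$, with $20\delta\le s_0(A)-s_0(A')\le21\delta$.

Suppose first that $s_1(A)-s_1(A')\le3\delta$. The inequalities $H_i(A')\le H_i(A)$ for odd $i$ give $|z(A')-z(A)|\le8\delta$. So $H_i(A')<H_i(A)$ for all even $i$. Hence $A''$ attains these four support numbers, and $s_0(A'')=s_0(A)$.

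Otherwise all four widths of $A'$ are smaller than those of $A$. So $A''$ attains one of each opposite pair of support numbers. Put $y=z(A'')-z(A)$ and $d_j=s_j(A)-s_j(A'')\ge0$. Then $|y\cdot\theta_i|$ is within $2\delta$ of $d_{i\bmod2}$, for every $i$. The two coordinates of $y$ therefore have absolute values within $4\delta$ of each other. So one diagonal component of $y$ is at most $3\delta$ in absolute value. This gives in turn $d_1\le5\delta$, $|y|\le10\delta$ and $d_0\le12\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lip}}]
We first check Lemma \ref{lem:flat} at $p_{\rm L}$. If $f(p)<c_0$ in its proof, then the heights in $\mc{C}_o$ are almost surely bounded above. By reversal, the probability that $(0,0,n)$ can be reached from $\{h\le1\}$ tends to $0$ as $n\to\infty$. So the set of sites reachable from $\{h\le1\}$ is almost surely not all of $\Z^3$. Its highest sites in each column form an open Lipschitz surface with $F\ge1$. Thus $f(p)\ge c_0$ for $p<p_{\rm L}$, as required.

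Only two other changes are needed. In Proposition \ref{prop:follow} we use Lemma \ref{lem:oct}. The steps of the polygon are then $\pm v_0$ and $\pm v_1$ with $v_0\perp v_1$, and consecutive steps must be perpendicular. The blocks $(\pm v_0,\pm v_1)$ again let us follow any curve. In the proof of Theorem \ref{thm:main} we add the four rotations of $x$. We conclude that $\P(\mc{C}_o=\Z^3)>0$ at $p_{\rm L}$.

The existence of an open Lipschitz surface is translation invariant, so it has probability $0$ or $1$. Suppose the probability is $1$. The probability that there is such a surface with $F(0)\ge n$ does not depend on $n$, and it tends to $1$ as $n\to-\infty$. So almost surely there is one with $F(0)\ge0$, and then $\mc{C}_o\ne\Z^3$. This is a contradiction.
\end{proof}

\end{document}
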